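\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\smax}{\mathrm{A}}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\av}{av}

\title[Optimal Plane Subspace Codes]{Optimal Plane Subspace Codes of
  Large Packet Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ai, Honold and Liu obtained binary plane subspace codes beyond the
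  LMRD code bound by expurgating and augmenting lifted Gabidulin
  codes. We show that expurgation and augmentation of a more flexible
  initial code leads to optimal codes. For every prime power $q$ and
  every sufficiently large even $v$ we determine $\smax_q(v,4;3)$
  exactly. For $v\equiv5\pmod 6$ we prove that the number of lines
  missed by an optimal code is eventually constant, and that the
  constant lies between $q^6/2$ and $q^6+q^4+q^3+q^2$. The remaining
  large lengths are those of the Steiner systems of Keevash, Sah and
  Sawhney.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a power of the prime $p$ and $V$ an $\F_q$-space of
dimension $v$, the \emph{packet length}. Subspaces of dimension
$1,2,3,4$ are called points, lines, planes and solids. A \emph{plane
subspace code}, or simply a \emph{code}, is a set of planes of $V$ no
two of which share a line. These are the codes of constant dimension
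$3$ and subspace distance at least $4$ in the network coding model of
\cite{KoKs}, and their maximum size is denoted by
$\smax_q(v,4;3)$. The lines lying in no codeword form the \emph{leave}
of the code. Put
\[
  [n]=\frac{q^n-1}{q-1},\qquad N=[3]=q^2+q+1 .
\]
A code of size $M$ has a leave of size $\gauss v2q-NM$, so the problem
is to make the leave as small as possible.

A binary code containing a lifted maximum rank distance (LMRD) code
has at most $2^{2(v-3)}+\gauss{v-3}22$ members \cite{ES}. Ai, Honold
and Liu \cite{AHL} overcame this bound by removing planes from a
lifted Gabidulin code and rearranging the freed lines into a larger
number of new planes. Their main theorem gives
\begin{equation}\label{eq:AHL}
  \smax_2(v,4;3)\geq 2^{2(v-3)}+\kappa\gauss{v-3}22 ,
\end{equation}
where $\kappa=9/8$ for $v\equiv7\pmod8$ and $\kappa=81/64$ for
$v\equiv3\pmod8$, $v\geq11$. Heinlein and Kurz \cite{HK} later
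exceeded the LMRD code bound for all $q$ and all large $v$ with an
improved linkage construction. Further constructions can be found in
\cite{CMP,Ku19} and in the survey \cite{Ku21}.

Probabilistic arguments show that
$\smax_q(v,4;3)=(1-o(1))\gauss v2q/N$ as $v\to\infty$ \cite{BE}. The
strongest existence result is due to Keevash, Sah and Sawhney
\cite{KSS}: for all large $v\equiv1,3\pmod6$ there is a code with
empty leave. Before their work this was known nontrivially only for
$q=2$, $v=13$ \cite{BEOVW}. In the other four residue classes the
leave cannot be empty, and the best general upper bound is the Johnson
bound as sharpened by Kiermaier and Kurz \cite{KK}. As far as we know,
the only exact value with $v\geq6$ in these classes has been
$\smax_2(6,4;3)=77$ \cite{HKK}.

We settle three of the four classes for large $v$, and the fourth up
to a constant.

\begin{main}
  For every prime power $q$ there is $v_0$ such that the following
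  hold for all $v\geq v_0$.
  \begin{enumerate}[(i)]
  \item If $v$ is even, then
    \[
      \smax_q(v,4;3)=\frac1N\left(\frac{[v]\bigl([v-1]-q^2\bigr)}{q+1}
        -\varepsilon q^2\right),\qquad
      \varepsilon=\begin{cases}
        0&\text{if }v\equiv0\pmod6,\\
        q-1&\text{if }v\equiv2\pmod6,\\
        q&\text{if }v\equiv4\pmod6.
      \end{cases}
    \]
  \item If $v\equiv5\pmod6$, then
    $\smax_q(v,4;3)=\bigl(\gauss v2q-\ell_q\bigr)/N$, where the
    integer $\ell_q$ does not depend on $v$ and
    \[
      \frac{q^6}{2}<\frac{q^{11}}{2q^5-q^3-q^2+1}\leq\ell_q
      \leq q^6+q^4+q^3+q^2 .
    \]
  \end{enumerate}
\end{main}

For $q=2$ and large $v$, the Main Theorem and \cite{KSS} replace
\eqref{eq:AHL} by
\[
  21\,\smax_2(v,4;3)=\begin{cases}
    (2^v-1)(2^{v-1}-5)&\text{if }v\equiv0\pmod6,\\
    (2^v-1)(2^{v-1}-5)-12&\text{if }v\equiv2\pmod6,\\
    (2^v-1)(2^{v-1}-5)-24&\text{if }v\equiv4\pmod6,\\
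    (2^v-1)(2^{v-1}-1)&\text{if }v\equiv1,3\pmod6,\\
    (2^v-1)(2^{v-1}-1)-3\ell_2&\text{if }v\equiv5\pmod6,
  \end{cases}
\]
with $\ell_2\in\{43,50,\dots,92\}$. We have not been able to determine
$\ell_q$, so in the last line eight consecutive values of
$\smax_2(v,4;3)$ remain possible. Also, the proof uses \cite{KSS} and
gives no explicit $v_0$, and our codes lack the Singer symmetry of
those in \cite{AHL}. The upper bounds, on the other hand, need no
threshold. The one in (i) is that of \cite{KK}, while the one in (ii)
appears to be new. For instance, it gives $\smax_2(11,4;3)\leq99712$,
where \cite{KK} gives $99717$.

The paper is organized as follows. Section~\ref{sec:prelim} introduces
two arithmetic conditions on sets of lines, one at the prime $p$ and
one away from $p$. Section~\ref{sec:upper} proves the upper bounds,
and Section~\ref{sec:leaves} finds, for even length, sets of lines of
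the extremal size that satisfy the conditions required of a leave. It
then remains to construct the codes. Section~\ref{sec:flexible}
provides a substitute for the lifted Gabidulin code in which we may
prescribe the planes to be expurgated, and
Section~\ref{sec:rearrange} shows which planes to prescribe. The proof
is completed in Section~\ref{sec:final}.

\section{Preliminaries on Lines and Leaves}\label{sec:prelim}

Subspaces are called \emph{disjoint} if they have no common point. An
\emph{$s$-spread} is a partition of the points into $s$-subspaces. A
Steiner system $S_q(2,k,v)$ is a set of $k$-subspaces of $\F_q^v$
covering every line exactly once. We will use the following known
results.

\begin{enumerate}[(A)]
\item For fixed $q$ and $k\geq3$, an $S_q(2,k,v)$ exists for all
  sufficiently large $v$ with $[k-1]\mid[v-1]$ and
  $\gauss k2q\mid\gauss v2q$ \cite[Th.~1.2]{KSS}.
\item For odd $n\geq3$, the maximum number of pairwise disjoint lines
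  in $\F_q^n$ is $([n]-q^2)/(q+1)$ \cite{Beu}. By duality,
  $\smax_q(5,4;3)=q^3+1$.
\item If a multiset of points has a multiple of $q^2$ points outside
  each hyperplane, then its cardinality is a nonnegative integer
  combination of $q^2$, $q^2+q$ and $N$ \cite[Th.~1]{KK}.
\item Let $\chi$ be a multiplicative character of order $m>1$ of
  $\F_Q$, let $y_1,\dots,y_r\in\F_Q$ be distinct, and let
  $\zeta_1,\dots,\zeta_r$ be $m$-th roots of unity. Then
  $Q/m^r+O(r\sqrt Q)$ elements $b$ satisfy $\chi(b+y_j)=\zeta_j$ for
  all $j$. This is a standard consequence of Weil's bound
  \cite[Th.~5.41]{LN}.
\item If each of finitely many events has probability at most
  $1/(\mathrm{e}(d+1))$ and is mutually independent of all but at most
  $d$ of the others, then with positive probability none of them
  occurs (the Lov\'asz Local Lemma, \cite[Ch.~5]{AS}).
\end{enumerate}

We also need two familiar properties of Gabidulin codes. Suppose
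$\dim A\leq\dim U$, regard $U$ as a field, and fix an $\F_q$-linear
embedding $\iota\colon A\to U$.
\begin{enumerate}
\item[(G1)] The graphs of the maps $\alpha\iota$, $\alpha\in U$,
  partition the points of $A\oplus U$ outside $U$.
\item[(G2)] Every linear map from a line of $A$ to $U$ is the
  restriction of $\alpha\iota+\beta\iota^q$ for exactly one pair
  $(\alpha,\beta)\in U^2$.
\end{enumerate}

Write $\LL(Y)$ for the set of lines of a space $Y$, and $\LL_z(Y)$ for
the set of those through the point $z$. A \emph{line vector} is a
formal rational combination $x=\sum x_LL$ of lines, and a set of lines
is identified with the sum of its members. We put $|x|=\sum x_L$, and
call $\deg_x(z)=\sum_{L\supset z}x_L$ the \emph{degree} of $x$ at
$z$. For a plane $E$ let $\partial E=\LL(E)$, and extend $\partial$
linearly. Thus a multiset $\cC$ of planes is a code if and only if
$\partial\cC$ is a set.

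\begin{definition}
  A line vector $x$ is \emph{balanced} if it is integral, $N$ divides
  $|x|$, and $q+1$ divides all its degrees. It is \emph{$p$-trivial}
  if it is a combination of vectors $\partial E$ with coefficients in
  the ring $\Z_{(p)}$ of rationals with denominator prime to $p$. It
  is \emph{$p$-trivial off $U$} if the planes $E$ can be chosen
  disjoint from the subspace $U$.
\end{definition}

The set of lines covered by a code is both balanced and
$p$-trivial. When checking balance we use that $[n]\bmod(q+1)$ depends
only on $n\bmod2$, that $[n]\bmod N$ depends only on $n\bmod 3$, and
that $q+1\equiv-q^2$ is invertible modulo $N$.

\begin{lemma}\label{lma:trivial}
  \begin{enumerate}[(i)]
  \item If $\dim Y\geq3$, then $\LL(Y)$ is $p$-trivial.
  \item If $\dim Y\geq4$, then $q\LL_z(Y)$ is $p$-trivial.
  \item If $\dim A,\dim U\geq3$, then the set of lines of $A\oplus U$
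    disjoint from $U$ is $p$-trivial off $U$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Note that $[n]$ is prime to $p$ for $n\geq1$. Let $y=\dim Y$. The
  sum of $\partial E$ over all planes of $Y$ is $[y-2]\LL(Y)$, and the
  sum over those through $z$ is $\LL(Y)+q[y-3]\LL_z(Y)$. This gives
  (i) and (ii). For (iii), apply (G2) to each plane of $A$. The
  resulting graphs cover every line disjoint from $U$ exactly
  $[\dim A-2]$ times.
\end{proof}

Away from $p$, inclusion matrices of subspaces behave like those of
subsets \cite{FY}. We need a version of this fact that controls which
planes are used.

\begin{lemma}\label{lma:away}
  Let $X\subseteq\LL(Y)$ contain $\partial E_0$ for some plane $E_0$,
  let $x$ be a balanced vector supported on $X$, and let $\dim D=3$.
  Then $x$ is a $\Z[1/p]$-combination of $\partial E_0$ and of vectors
  $\partial E$, where $E\subset Y\oplus D$ and $E\cap Y$ is contained
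  in a member of $X$.
\end{lemma}
\begin{proof}
  Write $\equiv$ for congruence modulo such combinations. After
  subtracting a multiple of $\partial E_0$ we have $|x|=0$. For
  subspaces $A\subseteq Y$ and $C\subseteq D$, let $\av(A,C)$ be the
  formal average of the subspaces $A\oplus\{c+g(c);c\in C\}$ over all
  $g\in\Hom(D,Y)$. Its coefficients lie in $\Z[1/p]$. Fix a point $d$
  of $D$. For a line $L$ and a point $z$ of $Y$, and a line $C$ of
  $D$, we have
  \[
    \partial\av(L,d)=L+q\sum_{y\subset L}\av(y,d),\qquad
    \partial\av(z,C)=\sum_{c\subset C}\av(z,c)+q^2\av(0,C),
  \]
  where the sums run over points. Put $\omega_C=1$ if $d\subset C$ and
  $\omega_C=-1/q$ otherwise. Then $\sum_{C\supset c}\omega_C$ equals
  $q+1$ for $c=d$ and $0$ for $c\neq d$. Hence every point $z$ on a
  member of $X$ satisfies $(q+1)\av(z,d)\equiv\eta$, where
  $\eta=-q^2\sum_C\omega_C\av(0,C)$ does not depend on $z$. Therefore
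  \[
    x\equiv-q\sum_z\deg_x(z)\av(z,d)
    \equiv-q\sum_z\frac{\deg_x(z)}{q+1}\,\eta=-q|x|\eta=0.\qedhere
  \]
\end{proof}

The last lemma of this section uses the cyclotomic method of Wilson
\cite{Wi72}.

\begin{lemma}\label{lma:spreads}
  Let $s\geq2$ and $J\geq1$. For all sufficiently large multiples $t$
  of $s$, the space $\F_q^t$ has $J$ $s$-spreads such that members of
  different spreads have no common line.
\end{lemma}
\begin{proof}
  Take a character $\chi$ of $\F_{q^t}^\times$ of order $[s]$ that is
  trivial on $\F_q^\times$. If $\chi$ takes distinct values on the
  $[s]$ points of an $s$-subspace $A$, then the subspaces $cA$ with
  $\chi(c)=1$ form a spread. We construct $J$ such subspaces in turn.

  Let $R$ be the set of quotients of two nonzero elements of the same
  earlier subspace. Choose a basis $b_1,\dots,b_s$ of $A$ one vector
  at a time. By (D) there are $\Omega(q^t)$ choices of $b_i$ for which
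  the values $\chi(b_i+y)$, $y\in\langle b_1,\dots,b_{i-1}\rangle$,
  are as prescribed. Only boundedly many of them have
  $(b_i+y)/y'\in R$ for some $y$ and $y'\neq0$ in this span, and we
  avoid those. Every line of $A$ has a basis $b_i+y,y'$ of this form,
  so no multiple of it lies in an earlier subspace.
\end{proof}

\section{The Upper Bounds}\label{sec:upper}

For even $v$ put $r_v=([v-1]-q^2)/(q+1)$, and let $\varepsilon$ be as
in the Main Theorem. Modulo $N$, the number $r_v[v]$ is $0$, $1-q^2$,
$1$ for $v\equiv0,2,4\pmod6$, respectively. Since $q^3\equiv1$, this
says
\begin{equation}\label{eq:eps}
  r_v[v]\equiv\varepsilon q^2\pmod N .
\end{equation}

\begin{theorem}[cf.\ \cite{KK}]\label{thm:upper-even}
  For even $v\geq4$ we have
  $\smax_q(v,4;3)\leq(r_v[v]-\varepsilon q^2)/N$.
\end{theorem}
\begin{proof}
  Otherwise some code exceeds this integer by exactly $1$. By (B),
  each point lies on at most $r_v$ codewords. Take every point $r_v$
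  times and remove the points of all codewords. We obtain a multiset
  as in (C), so
  $\varepsilon q^2-N=\alpha q^2+\beta(q^2+q)+\gamma N$ with integers
  $\alpha,\beta,\gamma\geq0$. Then $q$ divides $\gamma+1$, and
  $\varepsilon q^2\geq qN>q^3$, a contradiction.
\end{proof}

For $v\equiv5\pmod6$ we use a second moment argument. It resembles the
Drake--Freeman bound for partial spreads \cite{DF}, with subspaces of
codimension $2$ in the role of hyperplanes.

\begin{theorem}\label{thm:upper-five}
  For $v\equiv5\pmod6$, the leave of every code in $\F_q^v$ has at
  least $q^{11}/(2q^5-q^3-q^2+1)$ lines.
\end{theorem}
\begin{proof}
  Let $\cC$ be a code with leave $\Lambda$ of size $\ell$. The
  asserted bound is less than $q^6$, so we may assume $\ell\leq q^6$.
  We have $\Lambda=\sum_Ec_E\,\partial E$, where $c_E=1/[v-2]-1$ for
  $E\in\cC$ and $c_E=1/[v-2]$ for all other planes. In particular,
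  $\sum_Ec_E=\ell/N$.

  Let $\phi_1,\phi_2$ be independent uniformly random linear forms,
  let $T$ be their common kernel, and put $\mu=\sum_{E\subseteq T}c_E$.
  The mean of $\mu$ is $q^{-6}\ell/N$. According as
  $\dim T=v,v-1,v-2$, the number $N\gauss{\dim T}3q/[v-2]$ equals
  \[
    \frac{[v][v-1]}{q+1},\qquad\frac{[v-1][v-3]}{q+1},\qquad
    \frac{[v-3][v-4]}{q+1}.
  \]
  All three are integers congruent to $1$ modulo $N$. Hence
  $j=1/N-\mu$ is an integer-valued random variable, with mean
  $(1-q^{-6}\ell)/N$.

  Fix a nontrivial additive character $\psi$ of $\F_q$. For a line $L$
  let $\psi_L$ be the sum of $\psi\bigl(\phi_1(x)+\phi_2(y)\bigr)$
  over all ordered bases $(x,y)$ of $L$. Summing over all pairs in $L$
  and subtracting the dependent ones, we find that $\psi_L$ equals
  $q$, $q-q^2$, $(q^2-1)(q^2-q)$ for $\dim(L\cap T)=0,1,2$,
  respectively. By orthogonality of characters,
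  $\Psi=\sum_{L\in\Lambda}\psi_L$ has second moment
  $\ell(q^2-1)(q^2-q)$.

  Checking the cases $\dim(E\cap T)=1,2,3$ shows that every plane $E$
  satisfies
  \[
    \sum_{L\subset E}\psi_L
    =q+q^5(q+1)\mathbf 1_{E\subseteq T}-q^3\,\#\LL(E\cap T).
  \]
  Multiplying by $c_E$ and summing gives
  \begin{align*}
    \Psi&=q\ell/N+q^5(q+1)\mu-q^3\,\#\bigl(\Lambda\cap\LL(T)\bigr)\\
    &\leq q^7/N+q^5(q+1)(1/N-j)=q^5-q^5(q+1)j .
  \end{align*}
  Thus $\Psi\leq-q^6j$ whenever $j\geq1$, and so
  $\Psi^2\geq q^{12}j$ in all cases. Taking means, we obtain
  $N\ell(q^2-1)(q^2-q)\geq q^{12}-q^6\ell$, which is the assertion.
\end{proof}

\section{Candidates for the Leave}\label{sec:leaves}

A code meeting Theorem~\ref{thm:upper-even} has a $p$-trivial leave of
degree $q^2$ at almost every point. The nonisotropic lines of a
symplectic solid have the right degree. We obtain a $p$-trivial set
from them by rotating through a spread.

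\begin{lemma}\label{lma:singer}
  There is a positive multiple $h$ of $4$ such that $\F_q^h$, and
  hence every space of dimension divisible by $h$, has a $p$-trivial
  set of lines of constant degree $q^2$.
\end{lemma}
\begin{proof}
  Put $c=q[4]([4]-1)$, choose $m>(q^4-1)c$ prime to $q^4-1$, and let
  $h=4m$, $V=\F_{q^h}$ and $S=\F_{q^4}\subset V$. The subgroup
  $\Gamma\leq V^\times$ of index $q^4-1$ meets $S^\times$ trivially,
  so the solids $\gamma S$, $\gamma\in\Gamma$, form a spread. Let
  $x_0$ be the set of nonisotropic lines of a nondegenerate
  alternating form on $S$, and let $\tau$ denote the formal sum of the
  elements of $\Gamma$. Then $\tau x_0$ is a set of lines of constant
  degree $q^2$. We have to show that it vanishes in the
  $\Z_{(p)}$-module $G$ generated by the lines of $V$ subject to the
  relations $\partial E=0$.

  Call an integral line vector $x$ on $S$ \emph{locally trivial} if,
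  for every point $z$ of $S$, it agrees on $\LL_z(S)$ with some
  $p$-trivial vector on $S$. The vector $x_0$ is locally trivial, as
  $\LL(S)-\partial z^\perp$ shows. So is $qL$ for each line $L$ of
  $S$: for $z\subset L$ use
  $\sum_{L\subset E\subset S}\partial E-\LL(S)$. We claim that
  \begin{equation}\label{eq:claim}
    \tau\phi(x)\in q^2G\quad\text{for locally trivial $x$ and
      injective $\phi\in H=\Hom_{\F_q}(S,V)$.}
  \end{equation}
  This suffices. Indeed, $\tau^2=\#\Gamma\cdot\tau$ and $\#\Gamma$ is
  prime to $p$, so \eqref{eq:claim} implies $\tau\phi(x)\in q^2\tau G$.
  Taking $x=qL$ gives $q\tau G=q^2\tau G$, and hence $q\tau G=0$ by
  Nakayama's Lemma. Taking $x=x_0$ now gives $\tau x_0=0$ in $G$.

  To prove \eqref{eq:claim}, let $R$ be the integral group ring of the
  additive group $H$, with basis $(e_\phi)_{\phi\in H}$ and $e_0=1$.
  For a subspace $Y\subseteq S$, let $I_Y$ be the ideal generated by
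  the elements $e_\phi-1$ with $\phi|_Y=0$. Then
  $I_Y+I_{Y'}=I_{Y\cap Y'}$, and $I=I_0$ is the augmentation
  ideal. The additive maps $F\colon R\to G/q^2G$ form an $R$-module
  via $(rF)(r')=F(rr')$. For a line $L$ of $S$, define
  $F_L(e_\phi)=\phi(L)$ if $\phi(L)$ is a line, and $F_L(e_\phi)=0$
  otherwise. Put $F_x=\sum x_LF_L$.

  For every plane $E$ of $S$ we have $F_{\partial E}=0$, because
  $F_{\partial E}(e_\phi)$ equals $\partial\phi(E)$, $q^2\phi(E)$ or
  $0$ according as $\phi|_E$ has rank $3$, $2$ or less. Now $F_L$ is
  annihilated by $I_L$. Choosing a plane $E\supset L$, we see that it
  is also annihilated by $\prod I_{L'}$, where $L'$ runs over the
  other lines of $E$. Hence it is annihilated by
  $\prod(I_L+I_{L'})=\prod_{z\subset L}I_z^q$.

  Let $x$ be locally trivial and $z$ a point of $S$. Then $F_x$ is a
  combination of maps $F_L$ with $z\not\subset L$, and so it is
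  annihilated by $\prod_{z'\neq z}I_{z'}^q$. Consider the product of
  the ideals $I_z^q+I_{z'}^q\supseteq I^{2q}$ over all unordered pairs
  of distinct points. In each term of its expansion at most one point
  fails to occur. So this product annihilates $F_x$, and therefore
  $F_x(I^c)=0$.

  Next we show $\tau I\subseteq I^c$, where $\Gamma$ acts on $R$ by
  $\gamma e_\phi=e_{\gamma\phi}$. The group $I^i/I^{i+1}$ is a
  $\Gamma$-equivariant quotient of the $i$-th tensor power of $H$ over
  $\F_p$. The eigenvalues of a generator $\gamma$ of $\Gamma$ on it
  therefore have the form $\gamma^\sigma$, where $\sigma$ is a sum of
  $i$ powers of $p$. Write $q^h=p^f$ and suppose $\gamma^\sigma=1$,
  $i\geq1$. Then $(q^4-1)\sigma$ is a sum of $(q^4-1)i$ powers of $p$
  and is divisible by $p^f-1$. Repeatedly reducing exponents modulo
  $f$ and carrying turns this sum into the base-$p$ expansion of
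  $p^f-1$ without increasing the number of terms. Hence
  $(q^4-1)i\geq f\geq m$, and $i>c$. Thus $\gamma-1$ is bijective on
  $I^i/I^{i+1}$ for $1\leq i<c$. It follows that $I=(\gamma-1)I+I^c$,
  and so $\tau I\subseteq I^c$.

  Finally, for injective $\phi$ the class of $\tau\phi(x)$ in $G/q^2G$
  is $F_x\bigl(\tau(e_\phi-1)\bigr)=0$. This proves \eqref{eq:claim}.
  For dimensions divisible by $h$, use an $h$-spread.
\end{proof}

\begin{theorem}\label{thm:leave}
  Let $U$ have sufficiently large even dimension $n$, and let
  $\varepsilon$ be the number belonging to $n$ in the Main
  Theorem. Then $U$ has a $p$-trivial set $\Lambda$ of
  $q^2[n]/(q+1)+\varepsilon q^2$ lines such that $\LL(U)-\Lambda$ is
  balanced.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lma:spreads}, we can fix $b\equiv-1\pmod h$, $b\geq3$,
  such that $\F_q^{2b}$ has $q$ line spreads no two of which share a
  line. Let $n\geq4b+2$ and let $z$ be a point of $U$. We first
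  construct in $U/z$ a family of $1+\varepsilon(q+1)$ pairwise
  disjoint $b$-subspaces, called \emph{holes}, and a set $\mathcal K$
  of lines having degree $0$ on the holes and degree $q$ elsewhere.

  Start with one hole and enlarge it, two dimensions at a time, to a
  subspace $C$ of codimension $2b$ in $U/z$. This is possible since
  $b$ and $n-1$ are odd. At a step from $C'$ to $Z\oplus C'$, put into
  $\mathcal K$ the graphs of the maps
  $\alpha\iota+\beta\iota^q\colon Z\to C'$ with $\alpha\in C'$ and
  $\beta\in\F_q$. They cover each new point $q$ times. By (G1), the
  points outside $C$ can be partitioned into $q^{\dim C}$ subspaces of
  dimension $2b$. In all but $\varepsilon$ of these we use $q$ line
  spreads as above. Each of the remaining $\varepsilon$ subspaces
  receives $q+1$ holes, as follows.

  If $q\geq3$, identify the subspace with $\F_q^{2\times b}$. The
  matrices of rank at most $1$, sorted by column space, form the $q+1$
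  holes. Choose $q$ of the $q(q-1)/2$ subalgebras
  $\mathbb E\cong\F_{q^2}$ of $\F_q^{2\times2}$, and take the lines
  $\mathbb EM$ with $M$ of rank $2$. If $q=2$, take a $b$-spread and
  declare three of its members to be holes. Partition the other
  $2^b-2$ members into triples in two ways that have no triple in
  common. For each triple take the lines meeting all three members;
  they partition the points of these members. This completes the
  construction of $\mathcal K$.

  Let $H_j\subset U$ be the preimages of the holes, and let
  $\widehat{\mathcal K}$ be the set of planes that are preimages of
  lines in $\mathcal K$. Let $\Lambda$ consist of a set as in
  Lemma~\ref{lma:singer} in each $H_j$, together with all lines that
  lie in a member of $\widehat{\mathcal K}$ and miss $z$. The latter
  lines form the vector
  \[
    \partial\widehat{\mathcal K}-q\LL_z(U)+\sum_jq\LL_z(H_j),
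  \]
  so $\Lambda$ is $p$-trivial by Lemma~\ref{lma:trivial}(ii). Its
  degree is $\bigl(1+\varepsilon(q+1)\bigr)q^2$ at $z$ and $q^2$
  elsewhere, which gives the stated size. All these degrees are
  congruent to $1\equiv[n-1]$ modulo $q+1$, and
  $|\LL(U)-\Lambda|=r_n[n]-\varepsilon q^2$ is divisible by $N$ by
  \eqref{eq:eps}.
\end{proof}

\section{A Flexible Substitute for the Gabidulin Code}
\label{sec:flexible}

In this section the ambient space is $W\oplus U$, and ``projection''
means projection onto $W$ along $U$. The first lemma turns a
$q^k$-fold cover of a set of lines in $W$ into an exact cover in
$W\oplus U$. It adapts the linear algebra construction by which Wilson
\cite{Wi75} reduced the index of a block design from a prime power to
$1$. Note that the bound on $\dim U$ does not involve $W$.

\begin{lemma}\label{lma:lift}
  Let $k\geq3$ and $\dim U\geq Nkq^k+3$. Suppose that
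  $X\subseteq\LL(W)$ and $q^kX=\sum_i\partial E_i$ for a list of
  planes $E_i$, repetitions allowed. Let $\cA$ be a set of planes of
  $W\oplus U$ whose projections occur in the list and together cover
  no line twice. Then $\cA$ is contained in a code that covers exactly
  the lines whose projection belongs to $X$.
\end{lemma}
\begin{proof}
  Colour $X$ greedily with colours $1,\dots,r=Nq^k$ so that the lines
  of each $E_i$ have distinct colours. Write
  $U=F_0\oplus F_1\oplus\dots\oplus F_r$, where $F_j=\F_{q^k}$ for
  $j\geq1$ and $F_0$ is a field of degree at least $3$ over $\F_q$.
  For $Z\in X$ of colour $j$, fix an embedding
  $\iota_Z\colon Z\to F_j$. By (G2), the $j$-th component of any
  $g\in\Hom(Z,U)$ has a unique expression
  $\alpha\iota_Z+\beta\iota_Z^q$. We call $\beta$ the \emph{label} of
  $g$. It depends additively on $g$.

  For each $Z$, choose a bijection $i\mapsto t(i,Z)$ from the $q^k$
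  indices with $Z\subset E_i$ onto $\F_{q^k}$. For each $i$, choose
  $f_i\in\Hom(E_i,U)$ such that $f_i|_Z$ has label $t(i,Z)$ for all
  lines $Z\subset E_i$. This is possible because these conditions
  concern different components. We can arrange that every member of
  $\cA$ is the graph of some $f_i$, since this prescribes at most one
  value of each bijection.

  Fix $i$, and let $J$ be the set of the $N$ colours in $E_i$. If
  $j\in J$ is the colour of $Z\subset E_i$, let
  $\iota_j\colon E_i\to F_j$ be a linear extension of $\iota_Z$, and
  let $\lambda_j\colon E_i\to\F_q$ be a linear form with kernel $Z$.
  For the other $j\in\{0,\dots,r\}$, let $\iota_j\colon E_i\to F_j$ be
  any embedding and $\lambda_j=\iota_j^q$. Define
  \[
    \mathcal M_i=\Bigl\{(\alpha_j\iota_j+\beta_j\lambda_j)_{j=0}^r;\
    \alpha_j,\beta_j\in F_j,\ \sum_{j\in J}\beta_j=0\Bigr\}
    \subseteq\Hom(E_i,U).
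  \]
  Let $Z\subset E_i$ have colour $j_0$. For $j\neq j_0$, the
  restrictions of $\iota_j$ and $\lambda_j$ form an $F_j$-basis of
  $\Hom(Z,F_j)$. If $j\notin J$, this is (G2). If $j\in J$, it holds
  because $\lambda_j|_Z$ is nonzero but vanishes at a point where
  $\iota_j$ does not. The $j_0$-th component restricts to
  $\alpha_{j_0}\iota_Z$, and $\beta_{j_0}$ is determined by the other
  $\beta_j$. So restriction to $Z$ maps $\mathcal M_i$ bijectively
  onto the maps with label $0$, and $f_i+\mathcal M_i$ bijectively
  onto those with label $t(i,Z)$. The graphs of the maps in all the
  sets $f_i+\mathcal M_i$ form the required code.
\end{proof}

To keep $k$ bounded while $W$ grows, we work inside the
two-dimensional subspaces over an extension field, as is done in
\cite{It,BKKNW}. From now on let $\K=\F_{q^{30}}$. Points, lines and
planes still refer to $\F_q$.

\begin{lemma}\label{lma:block}
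  Let $X$ be the set of lines of $\K^2$ that span $\K^2$ over
  $\K$. There are integers $k\geq3$ and $M\geq1$ such that, for every
  $R\subseteq X$, we have $q^kX-MR=\partial\mathcal F$ for some
  multiset $\mathcal F$ of planes.
\end{lemma}
\begin{proof}
  Let $\mathcal E$ be the set of planes $E$ with
  $\partial E\subseteq X$. The set $X$ is the disjoint union of the
  sets $X_Y=X\cap\LL(Y)$, where $Y\cong\F_{q^6}^2$ runs over the
  $\F_{q^6}$-spans of its members. Each $X_Y$ has degree $q^5[6]$ at
  every point of $Y$, so it is balanced. It contains all lines of the
  plane $\{(x,x^q);x\in A\}$, where $A$ is any plane of $\F_{q^6}$.

  If $\dim Y'\leq14$, then $\bigcup_{b\in Y'}(Y'+\K b)$ has at most
  $q^{58}$ elements, so it misses some $y\in\K^2$. All lines of
  $Y'\oplus\langle y\rangle$ not contained in $Y'$ then belong to
  $X$. Applying this three times, we find a plane $D$ such that all
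  lines of $Y\oplus D$ not contained in $Y$ belong to $X$. By
  Lemma~\ref{lma:away}, the vector $X_Y$ and the vectors $(q+1)NL$
  with $L\in X_Y$ are $\Z[1/p]$-combinations of the $\partial E$,
  $E\in\mathcal E$. In particular there is $M\geq1$ such that every
  $ML$, $L\in X$, is an integer combination of them. Moreover, the
  system
  \[
    X=\sum_{E\in\mathcal E}c_E\,\partial E
  \]
  has a solution over $\Z[1/p]$.

  This system also has a constant positive rational solution, because
  $\mathrm{GL}_2(\K)$ is transitive on $X$ and
  $\mathcal E\neq\emptyset$. The solution space of the homogeneous
  system has an integral basis, so the solutions over $\Z[1/p]$ are
  dense among the real ones. We may therefore take all $c_E$ positive
  and in $\Z[1/p]$. For large $k$ the numbers $q^kc_E$ are integers
  that exceed all coefficients in fixed representations of the
  finitely many vectors $MR$.
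\end{proof}

\begin{theorem}\label{thm:flexible}
  There is $n_0=n_0(q)$ with the following property. Let
  $\dim U\geq n_0$, and let $W$ be a $\K$-space whose points are
  partitioned into $\K$-subspaces $W_i$. Let $\cA$ be a set of planes
  of $W\oplus U$, disjoint from $U$, whose projections cover no line
  twice and no line of any $W_i$. Then $\cA$ is contained in a code
  with leave $\bigcup_i\LL(W_i\oplus U)$.
\end{theorem}
\begin{proof}
  Let $X$ be the set of lines of $W$ that lie in no $W_i$. It is the
  disjoint union of sets $X_B$, where $B$ runs over the
  two-dimensional $\K$-subspaces contained in no $W_i$, and $X_B$
  consists of the lines spanning $B$ over $\K$. Let $\bar\cA$ be the
  set of projections of the members of $\cA$, and put
  $R_B=X_B\cap\partial\bar\cA$. With $k$ and $M$ from
  Lemma~\ref{lma:block}, the identity
  \[
    q^kX=M\,\partial\bar\cA+\sum_B\bigl(q^kX_B-MR_B\bigr)
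  \]
  provides a list of planes to which Lemma~\ref{lma:lift} applies.
\end{proof}

\section{Rearranging Lines into New Planes}\label{sec:rearrange}

The planes on the hyperbolic quadric $x_1y_1+x_2y_2+x_3y_3=0$ in
$\F_q^6$ fall into two classes $\cG,\cG'$, and every line on the
quadric lies in exactly one plane of each class. Thus
\begin{equation}\label{eq:quadric}
  \partial\cG=\partial\cG'.
\end{equation}
This relation underlies the standard rearrangement of \cite{HKK,AHL};
see also \cite{CP}. We iterate it, following the scheme of splitting
and elimination from \cite{Kee,KSS}. In the next lemma, $\cA^-$ is to
be expurgated and $\cA^+$ is to be added.

\begin{lemma}\label{lma:rearrange}
  Let $U\subseteq Y$, and let $X\subseteq\LL(Y)$ be balanced and
  $p$-trivial off $U$. Then there are multisets $\cA^+,\cA^-$ of
  planes in some space $Y'\supseteq Y$ such that
  \begin{enumerate}[(i)]
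  \item $X=\partial\cA^+-\partial\cA^-$;
  \item the members of $\cA^-$ are disjoint from $U$, and their images
    in $Y'/U$ cover no line twice and no line of $Y/U$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Assume $X\neq\emptyset$. Apply Lemma~\ref{lma:away} with the set of
  all lines of $Y$ disjoint from $U$. In a space $Y_1\supset Y$, it
  expresses some $p^eX$ as an integer combination of vectors
  $\partial E$ with $E$ disjoint from $U$. By hypothesis, the same is
  possible for some $mX$ with $p\nmid m$, and hence for $X$. We view
  this representation of $X$ as a list of positive and negative planes
  and modify it in steps. Each step enlarges the ambient space and
  uses one quadric. A line on this quadric is \emph{new} if it does
  not lie in the ambient space as it was before the step.

  \emph{Splitting.} For each plane $E$ of the original list, adjoin a
  fresh $3$-space $D$ and take a hyperbolic quadric in $E\oplus D$
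  with $E\in\cG$. By \eqref{eq:quadric} we may replace $\partial E$ by
  $\partial\cG'-\partial(\cG\setminus\{E\})$. When all splittings are
  done, every new line lies in exactly one negative plane, and every
  plane contains at most one line of $Y_1$.

  \emph{Elimination.} Since $X$ has nonnegative coefficients, each
  line $L$ of $Y_1$ lies in at least as many positive planes as
  negative ones. Match each negative plane $E^-\supset L$ with its own
  positive plane $E^+\supset L$. The two come from different
  splittings, so the solid $E^++E^-$ meets $Y_1$ in $L$ only, and is
  disjoint from $U$. Adjoin a fresh $2$-space to this solid. In the
  resulting $6$-space, choose coordinates in which $E^+$ is
  $y_1=y_2=y_3=0$ and $E^-$ is $y_1=y_2=x_3=0$. The quadric then meets
  the solid in $E^+\cup E^-$, and we may assume $E^+\in\cG$ and
  $E^-\in\cG'$. Replace $\partial E^+-\partial E^-$ by
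  \[
    \partial\bigl(\cG'\setminus\{E^-\}\bigr)
    -\partial\bigl(\cG\setminus\{E^+\}\bigr).
  \]
  The multiset of lines covered by negative planes loses one copy of
  $L$, gains each new line once, and is otherwise unchanged.

  At the end (i) holds, and $\partial\cA^-$ consists of all new lines,
  each taken once. Every quadric spans a $6$-space disjoint from $U$,
  so the new lines of a single step have distinct images modulo
  $U$. The ambient space before a step contains $U$, $Y$ and all
  earlier lines, but no new line of that step. This proves (ii).
\end{proof}

\section{Codes Meeting the Upper Bounds}\label{sec:final}

Let $h$ be as in Lemma~\ref{lma:singer}. By (A), we can fix $a>3$ with
$a\equiv1\pmod{30h}$ such that an $S_q(2,3,a)$ exists. We can then fix
$s>0$ with $a+s\equiv1\pmod{a(a-1)}$ such that an $S_q(2,a,a+s)$
exists; here the divisibility conditions hold because the coprime
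numbers $[a]$ and $[a-1]$ both divide $[a+s-1]$. Note that
\[
  30h\mid s\quad\text{and}\quad\gcd(a,s)=1 .
\]
Place an $S_q(2,3,a)$ on every block of the $S_q(2,a,a+s)$ but
one. This gives a code $\cC^*$ in $\F_q^{a+s}$ whose leave is the set
of lines of an $a$-subspace.

Until the end of the proof of Theorem~\ref{thm:transfer}, let $U$ be a
space whose dimension $n$ is a multiple of $a$ with
$n\geq\max\{n_0,a+s\}$. Put $\rho=q^2$ if $n$ is even and $\rho=0$ if
$n$ is odd. We first deal with the lines meeting $U$ in a point, which
Theorem~\ref{thm:flexible} leaves uncovered.

\begin{lemma}\label{lma:group}
  There is a positive multiple $t_0$ of $s$ such that, whenever
  $t=\dim W\geq t_0$ is a multiple of $s$, we can write
  \[
    \LL(W\oplus U)=\LL(U)+\partial\cB+\Lambda+X .
  \]
  Here $\cB$ is a code, $\Lambda$ is a set of lines of degree $0$ on
  $U$ and $\rho$ elsewhere, and $X$ is a balanced set of lines that is
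  $p$-trivial off $U$.
\end{lemma}
\begin{proof}
  Take an $a$-spread $U_1,\dots,U_J$ of $U$, and $s$-spreads
  $\mathcal S_0,\dots,\mathcal S_J$ of $W$ as in
  Lemma~\ref{lma:spreads}. For $j\geq1$ and $A\in\mathcal S_j$, apply
  (G1) in $(A\oplus U)/U_j$. This gives $(a+s)$-subspaces $B$ with
  $B\cap U=U_j$ which, outside $U$, partition the points of
  $A\oplus U$. In each $B$ place a copy of $\cC^*$ with leave
  $\LL(U_j)$, and let $\cB$ be the union of all these copies.

  Two spaces $B$ with the same $j$ meet in $U_j$. Two spaces with
  different $j$ share no line, since such a line would be disjoint
  from $U$ and would project onto a common line of members of
  different spreads. So $\cB$ is a code. It covers no line of $U$ and
  every line meeting $U$ in a point.

  If $n$ is odd, let $\Lambda=\emptyset$. If $n$ is even, apply (G1)
  to $A\oplus U$ for all $A\in\mathcal S_0$. This partitions the
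  points outside $U$ into $s$-subspaces. Let $\Lambda$ consist of a
  set as in Lemma~\ref{lma:singer} in each of them. Projecting as
  before, we see that $\cB$ covers no line of $\Lambda$.

  The remaining set $X$ arises from the set of all lines disjoint from
  $U$ by removing $\Lambda$ and, for each $B$, the lines of $B$
  disjoint from $B\cap U$. By Lemma~\ref{lma:trivial}(iii) it is
  $p$-trivial off $U$. Its degree is $0$ on $U$, and elsewhere it is
  congruent to $[t+n-1]-\rho\equiv0$ modulo $q+1$. Finally, since
  $6\mid t$, both $\gauss{t+n}2q-\gauss n2q$ and
  $|\Lambda|=\rho q^n[t]/(q+1)$ are divisible by $N$. Hence $X$ is
  balanced.
\end{proof}

We now carry out the expurgation and the augmentation.

\begin{lemma}\label{lma:core}
  Let $\dim W_0$ be a multiple of $s$ that is either $0$ or at least
  $2t_0$, and let $X_0\subseteq\LL(W_0)$ be balanced and $p$-trivial
  in $W_0$. Let $W\supset W_0$, where $\dim W$ is a sufficiently large
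  multiple of $s$. Then $W\oplus U$ has a code with leave
  \[
    \LL(W_0\oplus U)-X_0+\Lambda,
  \]
  where $\Lambda$ is a set of lines of degree $0$ on $W_0\oplus U$ and
  $\rho$ elsewhere.
\end{lemma}
\begin{proof}
  Make $W$ a vector space over $\F_{q^s}\supseteq\K$ with $W_0$ as a
  subspace. Join $W_0$ to $W$ by a chain of $\F_{q^s}$-subspaces in
  which the first step raises the $\F_q$-dimension by a number in
  $[t_0,2t_0)$ and every later step raises it by $t_0$. Apply (G1)
  over $\F_{q^s}$ to each step that starts from a nonzero space. We
  obtain a partition of the points outside $W_0$ into $\K$-subspaces
  $W_1,W_2,\dots$ whose dimensions are multiples of $s$ in
  $[t_0,2t_0)$. For $i\geq1$, let $\cB_i,\Lambda_i,X_i$ be given by
  Lemma~\ref{lma:group} in $W_i\oplus U$.

  For each $i\geq0$, Lemma~\ref{lma:rearrange} gives
  $X_i=\partial\cA_i^+-\partial\cA_i^-$ in a space
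  $W_i\oplus D_i\oplus U$. Only boundedly many isomorphism types of
  triples $(W_i,U,X_i)$ occur, so we can take $\dim D_i=d$ independent
  of $i$ and $W$. We realize $W_i\oplus D_i$ as a subspace $Y_i$ of
  $W$, chosen uniformly at random among those that contain $W_i$ with
  codimension $d$, independently for all $i$.

  Put $w=\#W$ and let $i\neq j$. A line meeting $W_i$ in dimension
  $e_i$ lies in $Y_i$ with probability $O(w^{e_i-2})$. As $W_i$ and
  $W_j$ are disjoint, there are $O(w^{2-e_i-e_j})$ lines with given
  $e_i$ and $e_j$. Hence $Y_i$ and $Y_j$ share a line with probability
  $O(w^{-2})$. This event is mutually independent of all but at most
  $2w$ of the events belonging to other pairs. By (E), for large $w$
  we can choose the $Y_i$ so that no two of them share a line.

  The projections of the planes in $\cA_i^-$ cover distinct lines of
  $Y_i$, none of which lies in $W_i$. None of these lines lies in
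  another $Y_j$, and in particular none lies in another $W_j$. By
  Theorem~\ref{thm:flexible}, $\bigcup_i\cA_i^-$ is contained in a
  code with leave
  \[
    \bigcup_{i\geq0}\LL(W_i\oplus U)
    =\LL(W_0\oplus U)+\sum_{i\geq1}(\partial\cB_i+\Lambda_i+X_i).
  \]
  Expurgate all $\cA_i^-$ from this code, and augment it by all
  $\cA_i^+$ and all $\cB_i$. The vector of covered lines increases by
  $\sum X_i+\sum\partial\cB_i$, which is a subset of the old leave. So
  the result is a code, and it has the stated leave with
  $\Lambda=\sum\Lambda_i$.
\end{proof}

The lines of $U$ are still uncovered. To reach them we apply
Lemma~\ref{lma:core} twice, moving them away from $U$ in between.

\begin{theorem}\label{thm:transfer}
  Let $\Lambda\subseteq\LL(U)$ be $p$-trivial in $U$ and such that
  $\LL(U)-\Lambda$ is balanced. Then for all sufficiently large
  $v\equiv n\pmod s$ there is a code in $\F_q^v$ whose leave has size
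  \[
    |\Lambda|+\frac{\rho\bigl([v]-[n]\bigr)}{q+1}.
  \]
\end{theorem}
\begin{proof}
  Lemma~\ref{lma:core} with $W_0=0$ gives a space $W'$, of dimension a
  multiple of $s$ and at least $\max\{n,2t_0\}$, and a code $\cC'$ in
  $V'=W'\oplus U$ with leave $\LL(U)+\Lambda'$. Choose
  $g\in\mathrm{GL}(V')$ with $g(U)\subseteq W'$. The set
  $X_0=g\bigl(\LL(U)-\Lambda\bigr)$ is balanced and $p$-trivial in
  $W'$. For all large $v\equiv n\pmod s$, Lemma~\ref{lma:core} with
  $W_0=W'$ now gives a code $\cC''$ in dimension $v$ with leave
  $\LL(V')-X_0+\Lambda''$.

  The only lines of $V'$ covered by $\cC''$ are those in $X_0$, and
  $g(\cC')$ covers none of them. Hence $g(\cC')\cup\cC''$ is a code,
  with leave $g(\Lambda)+g(\Lambda')+\Lambda''$. The set
  $g(\Lambda')+\Lambda''$ has degree $0$ on $g(U)$ and degree $\rho$
  at the other $[v]-[n]$ points.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
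  Since $6\mid s$, it suffices to consider the lengths $v$ in one
  residue class modulo $s$. As $\gcd(a,s)=1$, this class contains
  arbitrarily large multiples $n$ of $a$.

  (i) Fix a large such $n$, and apply Theorem~\ref{thm:transfer} to
  the set $\Lambda$ of Theorem~\ref{thm:leave}. For all large $v$ in
  the class we obtain a leave of size $q^2[v]/(q+1)+\varepsilon q^2$,
  that is, a code of size $(r_v[v]-\varepsilon q^2)/N$. By
  Theorem~\ref{thm:upper-even} it is optimal.

  (ii) Define $\ell_q$ as the least size of the leave of any code of
  any length congruent to $5$ modulo $6$. The lower bound for $\ell_q$
  is Theorem~\ref{thm:upper-five}. By (B),
  \[
    \ell_q\leq\gauss52q-N(q^3+1)=q^6+q^4+q^3+q^2 .
  \]
  Let the minimum be attained by the leave
  $\Lambda=\LL(Y)-\partial\cC$ of a code in a space $Y$. Fix a large
  $n$ as above and an $n$-space $U\supseteq Y$. Then $\Lambda$ is
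  $p$-trivial by Lemma~\ref{lma:trivial}(i), and
  $\LL(U)-\Lambda=\LL(U)-\LL(Y)+\partial\cC$ is balanced because
  $n\equiv\dim Y\equiv5\pmod6$. Theorem~\ref{thm:transfer}, now with
  $\rho=0$, gives a leave of size $\ell_q$ for all large $v$ in the
  class. By the definition of $\ell_q$, this is optimal.
\end{proof}

\section{Conclusion}\label{sec:conc}

The following questions are left open.

\begin{problem}
  \emph{Determine $\ell_q$.} This is all that is missing for a formula
  covering every large packet length. We know of no code of length
  $v\equiv5\pmod6$ with a smaller leave than the optimal codes of
  length $5$. In particular, is $\ell_2=92$?
\end{problem}

\begin{problem}
  \emph{Find the true threshold $v_0$.} Some threshold is needed,
  since for $q=2$ and $v=6$ the formula gives $81$ while the correct
  value is $77$. Our proof says nothing about the existence of codes
  at the lengths $v\leq16$ explored computationally in \cite{AHL}.
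\end{problem}

\begin{problem}
  \emph{Determine $\smax_q(v,2k-2;k)$ for fixed $k>3$ and large $v$.}
  The codewords through a point give a partial $(k-1)$-spread in the
  quotient space. An analogue of Section~\ref{sec:leaves} would have
  to fit together the sets of points that these partial spreads leave
  uncovered.
\end{problem}

\end{document}
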